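\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\units}[1]{{#1^\times}}
\newcommand{\nMat}[2]{\mathrm{M}_{#2}(#1)}
\newcommand{\Orth}{{\mathrm{O}}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\frakm}{{\mathfrak{m}}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Skew}{Skew}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Improper Isometries]{Splitting an Azumaya Algebra
With an Improper Isometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Consider an Azumaya algebra $A$ with an orthogonal involution
$\sigma$ over a commutative ring $R$ in which $2$ is invertible.
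Put
\[
\Orth(A,\sigma)=\{u\in A : u^\sigma u=1\},\qquad
\SO(A,\sigma)=\{u\in \Orth(A,\sigma) : \Nrd(u)=1\},
\]
where $\Nrd$ is the reduced norm, and call $u\in\Orth(A,\sigma)$
\emph{improper} if $\Nrd(u)=-1$. Over a field, improper elements
exist exactly when the Brauer class $[A]$ vanishes; this is
Kneser's lemma \cite[Lemma~2.6.1b]{Kneser}.
First \cite[Theorem~1]{First21} extended it to semilocal rings,
and the purpose of this note is to prove his theorem by linear
algebra.

\begin{thm}[First]\label{TH:I}
Suppose that $R$ is semilocal. Then $\Orth(A,\sigma)$ has an
improper element if and only if $[A]=0$ in $\Br R$.
\end{thm}

The proof writes down a splitting module. If $u$ is improper, then
\[
x=(1+u)+(1-u)a
\]
has reduced norm $0$ for \emph{every} $a\in A$ with $a^\sigma=-a$.
We are therefore free to choose $a$, by the Chinese Remainder
Theorem, so that $x$ has corank $1$ over each residue field.
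It then follows that $A\cong\End_R(A/Ax)$.

The same element gives a short proof of the second theorem of
\cite{First21}, whose split case is due to Knebusch
\cite[Satz~0.4]{Knebusch}. Here and below, $(\frakm)$ indicates
reduction modulo a maximal ideal $\frakm$.

\begin{thm}[First]\label{TH:II}
If $R$ is semilocal, then $\SO(A,\sigma)$ maps onto
$\prod_{\frakm\in\Max R}\SO(A(\frakm),\sigma(\frakm))$.
\end{thm}

We know of two earlier proofs of the ``only if'' part of
Theorem~\ref{TH:I}, which is the harder one. The proof in
\cite{First21} passes through Theorem~\ref{TH:II}, obtained there
from a theorem on generation by reflections
\cite[Theorem~5.8]{First15}. The proof in \cite{First22} uses
generic algebras with involution to reach a regular domain, and
then the Auslander--Goldman theorem to reach a field. It applies
to all commutative rings and to quadratic pairs, a generality that
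we do not claim. Both proofs quote Kneser's lemma, and both treat
odd degrees by a theorem of Saltman \cite{Saltman}. Our proof of
Theorem~\ref{TH:I} needs none of these results; in particular, it
reproves the field case.

\medskip

Some ideas are borrowed. The plan of arranging corank $1$ at the
maximal ideals comes from \cite{First21}, where $u$ is replaced by
an isometry having $-1$ as a simple eigenvalue. If $1+a$ is
invertible, then $x=(1+u\gamma)(1+a)$, where
$\gamma=(1-a)(1+a)^{-1}$ is the Cayley transform
\cite[Ch.~II, \S10]{Weyl}. What we gain by clearing the denominator
is that no isometry has to be lifted, and $1+a$ need not be
invertible. Lemma~\ref{LM:field} is an orthogonal counterpart of a
known lemma on making $p+sq$ invertible with $s$ symmetric; see
\cite[\S3]{CS} and its references.

\section{Proof of Theorem~\ref{TH:I}}

Beyond the definitions, we use two textbook facts about $(A,\sigma)$.

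\begin{enumerate}
\item[(A)] If $R$ is local, then $A\otimes_RS\cong\nMat{S}{d}$ for
some faithfully flat commutative $R$-algebra $S$
\cite[III.\S5]{Knus}. After localizing at a prime over the maximal
ideal of $R$, we may take $S$ to be local.

\item[(B)] If $R$ is a field $F$, then $A\cong\End_D(V)$ for a
central division $F$-algebra $D$ and a finite-dimensional right
$D$-space $V$. Moreover, there are an $F$-linear involution
$\theta$ of $D$ and a nondegenerate $\theta$-hermitian form $h$ on
$V$ with $h(pv,w)=h(v,p^\sigma w)$ for all $p\in A$ and $v,w\in V$
\cite[2.8, 3.1, 4.2]{KMRT}.
\end{enumerate}

The reduced norm commutes with base change and is the determinant
on matrix algebras. It is multiplicative, it detects
invertibility, and
\begin{equation}\label{EQ:norm}
\Nrd(p^\sigma)=\Nrd(p),\qquad
\Nrd(\lambda-pq)=\Nrd(\lambda-qp)
\end{equation}
for $p,q\in A$ and $\lambda\in R$. Indeed, (A) reduces these to
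the usual identities for matrices over a local ring, where
$\sigma$ is the transpose followed by an inner automorphism.

Write $\Skew(A,\sigma)=\{a\in A : a^\sigma=-a\}$. For
$u\in\Orth(A,\sigma)$ and $a\in\Skew(A,\sigma)$, set
\[
x_{u,a}=(1+u)+(1-u)a.
\]

\begin{lem}\label{LM:singular}
If $u$ is improper, then $\Nrd(x_{u,a})=0$ for all
$a\in\Skew(A,\sigma)$.
\end{lem}

\begin{proof}
For any $u\in\Orth(A,\sigma)$, the element $x=x_{u,a}$ satisfies
\begin{equation}\label{EQ:key}
x=2-(1-u)(1-a),\qquad x^\sigma u=2-(1-a)(1-u).
\end{equation}
By \eqref{EQ:norm}, $\Nrd(x)=\Nrd(x^\sigma u)=\Nrd(x)\Nrd(u)$.
When $\Nrd(u)=-1$, this reads $2\Nrd(x)=0$.
\end{proof}

\begin{lem}\label{LM:field}
In the situation of {\rm (B)}, let $u\in\Orth(A,\sigma)$ and
$N=\ker(1+u)\subseteq V$. There is $a\in\Skew(A,\sigma)$ such that
\[
\dim_D\ker x_{u,a}=
\begin{cases}
1 & \text{if $D=F$ and $\dim_F N$ is odd,}\\
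0 & \text{otherwise.}
\end{cases}
\]
\end{lem}

\begin{proof}
The space $N$ carries a skew-hermitian form $\omega$ whose radical
has the stated dimension. If $D=F$, take an alternating form of
maximal rank. If $D\neq F$, then $D$ is not commutative, so
$\theta$ is not the identity and some $\delta\neq 0$ has
$\delta^\theta=-\delta$; take the diagonal form
$\langle\delta,\dots,\delta\rangle$.

Choose a $D$-linear projection $\pi:V\to N$ and define $a\in A$ by
$h(v,aw)=\omega(\pi v,\pi w)$. Then $a^\sigma=-a$, because $h$ is
hermitian and $\omega$ is skew-hermitian. We show that
$x=x_{u,a}$ has kernel $\rad\omega$. Both $1+u$ and $a$ kill
$\rad\omega$, hence so does $x$. Conversely, let $xv=0$. Every
$n\in N$ satisfies $u^\sigma n=-n$, so
\[
0=h(n,xv)=2h(n,av)=2\omega(n,\pi v).
\]
Thus $\pi v\in\rad\omega$, which gives $av=0$. Now
$(1+u)v=xv=0$, so $v=\pi v\in\rad\omega$.
\end{proof}

When $R$ is semilocal, $A\to\prod_\frakm A(\frakm)$ is onto by the
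Chinese Remainder Theorem. Applying
$a\mapsto\frac12(a-a^\sigma)$ to a preimage, we see that
\begin{equation}\label{EQ:lift}
\Skew(A,\sigma)\to
\prod_{\frakm\in\Max R}\Skew(A(\frakm),\sigma(\frakm))
\quad\text{is onto.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{TH:I}]
Let $u$ be improper. Use \eqref{EQ:lift} to choose
$a\in\Skew(A,\sigma)$ such that each $a(\frakm)$ is the element
provided by Lemma~\ref{LM:field} for $u(\frakm)$, and put
$x=x_{u,a}$. By Lemma~\ref{LM:singular}, $\Nrd(x)=0$, so no
$x(\frakm)$ is invertible. Hence the first case of
Lemma~\ref{LM:field} occurs at every $\frakm$: the algebra
$A(\frakm)$ is a matrix algebra over $R/\frakm$, and $x(\frakm)$
has corank $1$.

We claim that $P=A/Ax$ is a faithful projective $R$-module and
that the action map $A\to\End_R(P)$ is bijective, so that $[A]=0$.
As $P$ is finitely presented over $R$, this can be checked after
localizing at each maximal ideal and making a faithfully flat
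extension. By (A), we may thus take $R$ local and
$A=\nMat{R}{d}$. The residue field has only been enlarged, so $x$
still has rank $d-1$ over it. Row and column operations now give
$p,q\in\units{A}$ with $pxq=\diag(1,\dots,1,\lambda)$, and
$\lambda=0$ because $\det x=0$. Therefore $P\cong A/Apxq$ is the
standard $\nMat{R}{d}$-module $R^d$, and the claim follows.

Conversely, let $[A]=0$, so that $A\cong\End_R(Q)$ for a faithful
finitely generated projective module $Q$. As in \cite{First21}, we
look for a reflection. The ring $R$ is a finite product of
connected semilocal rings, over each of which $Q$ is free, so we
may take $A=\nMat{R}{d}$. Each $\sigma(\frakm)$ is adjoint to a
nondegenerate symmetric bilinear form. Let $e_\frakm$ be the
orthogonal projection onto an anisotropic line. This is a
$\sigma(\frakm)$-invariant idempotent of rank $1$, hence a column
times a row. Lifting these vectors, we get a column $v$ and a row
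$w$ over $R$ with $(vw)(\frakm)=e_\frakm$ for all $\frakm$. Then
$z=vw(vw)^\sigma$ is fixed by $\sigma$ and reduces to $e_\frakm$
for all $\frakm$, so $\tr z\in\units{R}$. The matrix $e=z/\tr z$
is a column times a row and has trace $1$, whence $e^2=e$ and
$\det(1-2e)=-1$. Since $e^\sigma=e$, the element $1-2e$ lies in
$\Orth(A,\sigma)$ and is improper.
\end{proof}

\begin{example}
One cannot always take $a=0$. Let $R=\mathbb{Z}_{(5)}$, let
$\sigma$ be the transpose on $A=\nMat{R}{3}$, and let
\[
u=\frac{1}{13}
\begin{bmatrix}12&-5&0\\ 5&12&0\\ 0&0&-13\end{bmatrix},
\qquad
a=\begin{bmatrix}0&1&0\\ -1&0&0\\ 0&0&0\end{bmatrix}.
\]
Then $u$ is improper. The matrix $1+u$ has rank $2$ over
$\mathbb{Q}$ and vanishes modulo $5$, so $A/A(1+u)$ is not
projective. On the other hand, $x_{u,a}\equiv 2a$ has corank $1$
modulo $5$, so $A/Ax_{u,a}\cong R^3$.
\end{example}

\section{Proof of Theorem~\ref{TH:II}}

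In \cite{First21}, an isometry is lifted by writing it as a
product of reflections and lifting their parameters. We lift the
parameters of a single formula instead. For $a=0$, it is the
Cayley transform of $c$.

\begin{lem}\label{LM:Cayley}
Let $a,c\in\Skew(A,\sigma)$ and suppose that $w=1+c(1-a)$ is
invertible. Then $1-2w^{-1}c\in\SO(A,\sigma)$. If $R$ is a field,
then every element of $\SO(A,\sigma)$ has this form.
\end{lem}

\begin{proof}
Put $w'=w-2c=1-c(1+a)$, so that the element in question is
$u=w^{-1}w'$. We have $w^\sigma=1-(1+a)c$ and
$(w')^\sigma=1+(1-a)c$. By \eqref{EQ:norm}, $\Nrd(w')=\Nrd(w)$,
so $\Nrd(u)=1$. Moreover,
\[
ww^\sigma=1-ca-ac-c(1-a^2)c=w'(w')^\sigma,
\]
so $u^\sigma=u^{-1}$.

Now let $R$ be a field $F$, let $u\in\SO(A,\sigma)$, and use the
notation of Lemma~\ref{LM:field}. The first case of that lemma
cannot occur. If it did, then $u\oplus(-1)$ would be an improper
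isometry of $(V\oplus F,h\perp\langle1\rangle)$ whose
$(-1)$-eigenspace has even dimension, and
Lemmas~\ref{LM:singular} and~\ref{LM:field} would contradict each
other for this isometry. Hence $x=x_{u,a}$ is invertible for some
$a\in\Skew(A,\sigma)$.

Put $y=1-u$ and $c=x^{-1}y$. From \eqref{EQ:key} we get
$yx^\sigma u=xy$, that is, $yx^\sigma=-xy^\sigma$. This says that
$c^\sigma=-c$. Finally, $w=x^{-1}(x+y(1-a))=2x^{-1}$ is
invertible, and $1-2w^{-1}c=1-y=u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:II}]
Given $u_\frakm\in\SO(A(\frakm),\sigma(\frakm))$ for each
$\frakm$, choose parameters $a_\frakm,c_\frakm$ for it as in
Lemma~\ref{LM:Cayley}. By \eqref{EQ:lift}, they lift to
$a,c\in\Skew(A,\sigma)$. The reduced norm of $w=1+c(1-a)$ lies in
no maximal ideal, so $w$ is invertible. By Lemma~\ref{LM:Cayley},
$1-2w^{-1}c$ lies in $\SO(A,\sigma)$, and it reduces to $u_\frakm$
for every $\frakm$.
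\end{proof}

\begin{thebibliography}{10}

\bibitem{CS}
James Cruickshank and Fernando Szechtman.
\newblock Generators and relations for the unitary group of a skew
hermitian form over a local ring.
\newblock 2017. arXiv:1710.11574.

\bibitem{First15}
Uriya~A. First.
\newblock Witt's extension theorem for quadratic spaces over
semiperfect rings.
\newblock {\em J. Pure Appl. Algebra}, 219(12):5673--5696, 2015.

\bibitem{First21}
Uriya~A. First.
\newblock On the non-neutral component of outer forms of the
orthogonal group.
\newblock {\em J. Pure Appl. Algebra}, 225(1):106477, 2021.
arXiv:1909.01384.

\bibitem{First22}
Uriya~A. First.
\newblock Azumaya algebras with orthogonal involution admitting an
improper isometry.
\newblock 2022. arXiv:2201.04921.

\bibitem{Knebusch}
Manfred Knebusch.
\newblock Isometrien \"{u}ber semilokalen {R}ingen.
\newblock {\em Math. Z.}, 108:255--268, 1969.

\bibitem{Kneser}
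Martin Kneser.
\newblock {\em Lectures on {G}alois cohomology of classical groups}.
\newblock Tata Institute of Fundamental Research, Bombay, 1969.

\bibitem{Knus}
Max-Albert Knus.
\newblock {\em Quadratic and {H}ermitian forms over rings}, volume
294 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, Berlin, 1991.

\bibitem{KMRT}
Max-Albert Knus, Alexander Merkurjev, Markus Rost, and Jean-Pierre
Tignol.
\newblock {\em The book of involutions}, volume~44 of {\em AMS
Colloquium Publications}.
\newblock American Mathematical Society, Providence, RI, 1998.

\bibitem{Saltman}
David~J. Saltman.
\newblock The {B}rauer group is torsion.
\newblock {\em Proc. Amer. Math. Soc.}, 81(3):385--387, 1981.

\bibitem{Weyl}
Hermann Weyl.
\newblock {\em The classical groups. Their invariants and
representations}.
\newblock Princeton University Press, Princeton, NJ, 1939.

\end{thebibliography}

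\end{document}
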